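# Multipartite geometric spanners by sorting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sort a coloured point set in a constant number of fixed orders. In each order, join every point to the next and to the previous point of a different colour. We prove that the result is a $(3+\varepsilon)$-spanner of the complete multipartite graph on the points. This gives a short, self-contained proof of the spanner theorems of Bose, Carmi, Couture, Maheshwari, Morin and Smid, for every fixed dimension and any number of colours.

## 1. Introduction

Let $S$ be a set of $n$ points in $\mathbb R^d$, partitioned into $k\ge2$ nonempty colour classes. The complete $k$-partite graph $K$ joins every two points $p,q$ of different colours by an edge of length $|pq|$. Write $\delta_G$ for shortest-path distance in a graph $G$. A subgraph $G$ of $K$ is a *$t$-spanner* if $\delta_G\le t\,\delta_K$, or equivalently if $\delta_G(p,q)\le t|pq|$ for every edge $pq$ of $K$.

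**Theorem 1.** *Fix $d\ge1$ and $0<\varepsilon\le1$. A $(3+\varepsilon)$-spanner of $K$ with $O(n)$ edges can be computed deterministically in $O(n\log n)$ time. The constants depend only on $d$ and $\varepsilon$.*

### Previous results

The main theorem of Bose et al. [2] gives stretch $5+\varepsilon$ with $O(n)$ edges in $O(n\log n)$ time. They also obtain stretch $3+\varepsilon$ with $O(n\log n)$ edges in the same time. Theorem 1 implies both results. Their proof classifies the nodes of a split tree by colour, routes paths along chains of monochromatic nodes, adds shortcuts, and sums the detours over all scales. They also show that no stretch below 3 can be guaranteed with $o(n^2)$ edges: take a tiny red cluster and a tiny blue cluster. Abam et al. [1] gave another construction with stretch $3+\varepsilon$ and $O(n\log n)$ edges.

The best known result is due to Fung and Tóth [7], who first achieved stretch $3+\varepsilon$ with linear size. For two colours in the plane they obtain $O(\varepsilon^{-1/2}n)$ edges in $O(\varepsilon^{-1/2}n\log n)$ time. They sketch an extension to all $d$ and $k$ with $O(\varepsilon^{-(d-1)/2}n)$ edges. Their construction uses rotated, scaled and shifted tilings, and distinguishes four cases according to the colours around a pair of tiles. Size and running time need separate analyses, the former through compressed quadtrees. They remark that, for constant $\varepsilon$, their approach already works with well-separated pairs.

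### What is new

Our contribution is the proof. We show that this algorithm suffices:

> For each of $O(1)$ fixed orders, sort $S$. Join each point to the first later point of a different colour and to the last earlier point of a different colour, where these exist.

Each order contributes at most $2n$ edges and costs one sort and two scans. **The size and running-time analyses therefore disappear.** There is no pair decomposition, tree structure, or packing argument, and the construction has no case distinction. The stretch follows from one short induction that treats all $d$ and $k$ at once. Sections 2 and 3 contain the whole proof and invoke no outside theorem. Like [2], we treat $\varepsilon$ as a constant; our dependence on it is worse than that of [7].

The orders are the locality-sensitive orderings of Chan, Har-Peled and Jones [6], which rest on a shifting argument of Chan [5]. We reprove what we need. Such orders were used to lift uncoloured constructions from the line to $\mathbb R^d$ in [3, 6]. For two colours on the line itself, [7] gives a 3-spanner with at most $2n-3$ edges. Lemma 2 condenses two known routing ideas: a three-edge path between monochromatic clusters [7], and induction through a nearby point of another colour [2, 7].

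### Model of computation

Section 3 uses the real RAM with the digit operations customary for quadtrees [6, 8]: in constant time one can read a given binary digit of a number, and find the first binary digit in which two numbers differ.

The algorithm of [2] needs only arithmetic and comparisons. So that nothing is lost, Section 4 gives a short replacement for Section 3 in that weaker model. The two sections are independent, and either one completes the proof.

## 2. A routing lemma

Throughout, $\eta=\varepsilon/12$, and $r(p)$ is the distance from $p$ to the nearest point of $S$ with a different colour. We never need to compute $r(p)$.

**Lemma 2.** *Let $G$ be a subgraph of $K$. Suppose that for every edge $pq$ of $K$, of length $D$, there is an edge $ab$ of $G$ such that*

* *(i) $|pa|\le\eta D$ and $|qb|\le\eta D$;*
* *(ii) if $r(p)>\eta D$ then $pb\in G$, and if $r(q)>\eta D$ then $qa\in G$.*

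*Then $G$ is a $(3+\varepsilon)$-spanner of $K$.*

*Proof.* We prove $\delta_G(p,q)\le(3+\varepsilon)D$ by induction over the edges $pq$ of $K$ in order of length. We claim that $G$ has a path of length at most $(1+\eta)D$ from $p$ to an endpoint of $ab$.

If $r(p)>\eta D$, take the edge $pb$. Otherwise, some point $x$ within distance $\eta D$ of $p$ differs from $p$ in colour. If $p$ and $a$ have different colours, then $pa$ is an edge of $K$. If they have the same colour, then $p,x,a$ is a walk in $K$. Either way, $K$ has a walk from $p$ to $a$ of length at most $3\eta D<D$. Applying the induction hypothesis to its edges gives
$$\delta_G(p,a)\le(3+\varepsilon)\cdot3\eta D\le D .$$

This proves the claim, and the same claim holds for $q$. Join the two paths, using $ab$ if necessary. Since $|ab|\le(1+2\eta)D$, the total length is at most $(3+4\eta)D\le(3+\varepsilon)D$. ∎

## 3. Proof of Theorem 1

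The following lemma does not involve colours. A *block* of an order is a set of consecutive elements.

**Lemma 3** (after [6]). *In $O(n\log n)$ time one can compute $O(1)$ linear orders of $S$ with the following property. For any distinct $p,q\in S$, one of the orders has a block $A\ni p$ immediately followed by a block $B\ni q$, such that all points of $A$ are within $\eta|pq|$ of $p$ and all points of $B$ are within $\eta|pq|$ of $q$.*

*Proof.* Let $N=2d+1$, and fix an integer $h$ with $2^h\ge2N\sqrt d/\eta$. Translate and scale so that $S\subset[0,\frac1{Nd})^d$. Put $v_j=(j/N,\dots,j/N)$.

For integers $0\le j<N$ and $0\le g<h$, encode each $x\in S$ as an infinite word. Write the coordinates of $2^{-g}(x+v_j)\in[0,1)^d$ in base $2^h$, and let the $m$-th letter be the $d$-tuple of their $m$-th digits. Thus $x$ and $y$ share their first $m$ letters exactly when $x+v_j$ and $y+v_j$ lie in the same half-open cell of the grid of side $2^{g-hm}$.

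For each ordered pair $\alpha,\beta$ of distinct letters, fix an order of the alphabet in which $\beta$ immediately follows $\alpha$, and sort the words lexicographically. This gives one order of $S$ for each of the $O(1)$ tuples $(j,g,\alpha,\beta)$. A comparison only needs the first letter in which two words differ, so it takes constant time.

Given $p$ and $q$, choose the integer $i\ge0$ with
$$2^{-i-1}<N|pq|\le2^{-i}.$$
The grid of side $2^{-i}$ separates $p+v_j$ from $q+v_j$ in coordinate $c$ exactly when the set $Z_j=2^{-i}\mathbb Z-j/N$ meets the interval $(\min(p_c,q_c),\max(p_c,q_c)]$. Since $N$ is odd, $Z_0,\dots,Z_{N-1}$ are disjoint subsets of $(2^{-i}/N)\mathbb Z$. The interval has length at most $2^{-i}/N$, so it meets at most one of them. As $N>d$, some $j$ puts $p+v_j$ and $q+v_j$ in the same cell.

Use this $j$, and write $i=hm-g$ with $0\le g<h$. The words of $p$ and $q$ then begin with $w\alpha$ and $w\beta$, for some word $w$ of length $m$ and some letters $\alpha,\beta$. Let $A$ and $B$ be the sets of points with these two prefixes. Each has diameter at most
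$$\sqrt d\,2^{-i-h}\le\eta|pq|<|pq| .$$
In particular $\alpha\ne\beta$. In the order $(j,g,\alpha,\beta)$, the block $A$ is immediately followed by the block $B$. ∎

*Proof of Theorem 1.* Run the algorithm of Section 1 on these orders, and call the result $G$. All its edges belong to $K$, and there are at most $2n$ per order.

Two scans of each sorted list find the edges. Indeed, the first later point whose colour differs from that of $x$ is the successor $y$ of $x$ if their colours differ, and is otherwise the same as for $y$. The other direction is symmetric. So $G$ has $O(n)$ edges and is built in $O(n\log n)$ time.

It remains to check the hypothesis of Lemma 2. Let $pq$ be an edge of $K$ of length $D$, and take the order and the blocks $A,B$ from Lemma 3. Choose $a\in A$ and $b\in B$ of different colours with as few points between them in the order as possible. Such a choice exists because $p$ and $q$ have different colours. It satisfies (i).

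By minimality,

* every point of $A$ after $a$ has the colour of $b$;
* every point of $B$ before $b$ has the colour of $a$.

Points of both kinds cannot occur, since one of each would be a better choice. So the points between $a$ and $b$ all have the colour of $a$, or all have the colour of $b$. Hence $ab\in G$.

If $r(p)>\eta D$, then all of $A$, including $a$, has the colour of $p$. So do the points of $B$ before $b$. Thus $b$ is the first point after $p$ with a different colour, and $pb\in G$. Symmetrically, $r(q)>\eta D$ implies $qa\in G$. This is (ii), and Lemma 2 completes the proof. ∎

## 4. Supplement: using only arithmetic and comparisons

Without digit operations, we apply Lemma 2 to well-separated pairs. This also carries out the remark of Fung and Tóth mentioned in Section 1. The only outside result is the one on which [2] is built.

**The Callahan–Kosaraju decomposition** ([4]; see also [9, Chapter 9]). For $X\subseteq S$, let $L(X)$ be the length of a longest side of its bounding box. The *split tree* has root $S$. A node with more than one point is split into two children by the hyperplane bisecting that side.

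Two nodes are *well separated* if their bounding boxes lie in two balls of a common radius $\rho$ at distance at least $s\rho$. Start with each pair of siblings. Output the current pair if it is well separated. Otherwise, split a member with the larger $L$, and recurse on the two resulting pairs.

For fixed $s$ and $d$, the tree and the output can be computed in $O(n\log n)$ time with arithmetic and comparisons. There are $O(n)$ output pairs, and any two distinct points lie on opposite sides of exactly one of them.

We take $s=2/\eta$. For every output pair $\{A,B\}$, we then have
$$\operatorname{diam}A,\ \operatorname{diam}B\le\eta|ab|\qquad\text{for all }a\in A,\ b\in B. \tag{1}$$

**Construction.** Discard the pairs for which $A\cup B$ has only one colour. For each remaining pair, choose a *bridge*: an edge $ab$ of $K$ with $a\in A$ and $b\in B$. Call $|ab|$ the *length* of the pair.

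A pair *contains* $p$ if $p\in A\cup B$. Let $\mu(p)$ be the least length of a pair containing $p$. Let $\Lambda(p)$ be the set of pairs containing $p$ whose length is at most $2\mu(p)/\eta$.

Put all bridges into $G$. For every point $p$ and every pair in $\Lambda(p)$, also join $p$ to the bridge endpoint on the opposite side, provided their colours differ.

**Stretch.** Let $pq$ be an edge of $K$ of length $D$. Take the pair with $p\in A$ and $q\in B$, and its bridge $ab$. Inequality (1) gives condition (i) of Lemma 2.

For (ii), suppose $r(p)>\eta D$. Then $p$ has the colour of $a$, and so differs from $b$. Now consider a shortest pair containing $p$. Both endpoints of its bridge are within $(1+\eta)\mu(p)$ of $p$, and at least one differs from $p$ in colour. Hence $\eta D<(1+\eta)\mu(p)$, and
$$|ab|\le(1+2\eta)D<(1+2\eta)(1+\eta)\,\mu(p)/\eta\le2\mu(p)/\eta .$$
So $\{A,B\}\in\Lambda(p)$ and $pb\in G$. The same argument applies to $q$, and Lemma 2 gives stretch $3+\varepsilon$.

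**Size and time.** We use the standard packing argument for split trees [4, 9], included for completeness.

**Lemma 4.** *For any $p\in S$ and $\ell>0$, only $O(1)$ pairs containing $p$ have length in $[\ell,2\ell/\eta]$.*

*Proof.* Give the root the cell $\mathbb R^d$, and cut the cell of each node along its splitting hyperplane to get closed cells for its children. If $B$ has parent $B^+$, then every side of the cell of $B$ has length at least $L(B^+)/2$. This is clear for the side just cut. It follows for the other sides by induction, because $L$ does not increase down the tree.

Take a pair $\{A,B\}$ as in the statement, with $p\in A$ and bridge $ab$. Consider the nodes split on the way to this pair, beginning with the parent of the initial siblings. Their $L$-values do not increase, and $B^+$ is among them. So $L(B^+)\ge\lambda$, where $\lambda$ is the last of these values.

Before the last split, $a$ and $b$ lay in one node with $L=\lambda$, or in two nodes with $L\le\lambda$ that were not well separated. The bounding box of such a node fits in a ball of radius $\sqrt d\,\lambda/2$. Hence
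$$\ell\le|ab|\le(s+4)\sqrt d\,\lambda/2 .$$
The cell of $B$ therefore contains a cube of side $\ell/((s+4)\sqrt d)$ that contains $b$.

Different pairs with $p\in A$ have disjoint sets $B$, since two points lie on opposite sides of only one pair. Their cells, and hence their cubes, have disjoint interiors. All the cubes lie within distance $O(\ell)$ of $p$, so comparing volumes proves the lemma. ∎

Thus $|\Lambda(p)|=O(1)$, and $G$ has $O(n)$ edges.

To find the bridges, work bottom-up and store at each node two points of different colours, or one point if the node is monochromatic. Each pair then takes constant time.

To find the sets $\Lambda(p)$, work top-down. Each node takes its parent's list, adds the pairs having the node itself as a side, and drops those longer than $2/\eta$ times the shortest on the list. The minimum never increases, so the list at the leaf $p$ is $\Lambda(p)$. Every list passed down has size $O(1)$, by Lemma 4 applied to any point of the node.

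All work after the decomposition therefore takes $O(n)$ time. This proves Theorem 1 with arithmetic and comparisons only. ∎
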